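\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Uniqueness, mass bound and stability of adS black holes\\
with a genuinely non-abelian hair in Born-Infeld massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the radially stable, spherically symmetric adS black holes of
$SU(2)$ Einstein-Yang-Mills massive gravity with Born-Infeld
electrodynamics, for a purely magnetic Yang-Mills field. For every horizon
radius of the nonextremal Wu-Yang solution of Hendi and Momennia, and every
magnetic charge $0\leq Q\leq 1$, we prove that there is exactly one such
black hole. It is the unique minimizer of the mass at fixed area and
charges. Above an explicit mass, it is determined by its mass and charges
with no assumption on the horizon radius. The proofs rest on an exact
identity which writes the excess mass of an arbitrary spherical configuration
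as a sum of squares. They hold for all couplings and all $\Lambda <0$, and so
they remove, in this range, the restriction to large $|\Lambda |$ of the
earlier results in Einstein gravity. At $Q=1$, the Wu-Yang solution is the
minimizer if and only if it is linearly stable; otherwise a non-abelian black
hole replaces it. In Einstein gravity, its whole small black hole phase and
its van der Waals critical point are unstable, whereas the graviton mass can
stabilize the critical point. For a large electric charge, we show that the
first order transition survives with a non-abelian small phase.
\end{abstract}

\maketitle

\section{Introduction}

In general relativity coupled to a Maxwell field, an isolated black hole at
rest is fixed by its mass and charges. Much of black hole thermodynamics
relies on this fact, since a phase diagram is meaningful only if one knows
all the states which compete in it. Whenever the gravitational or the matter
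sector is enlarged, one has to ask again which black holes exist, which of
them are stable, and whether the charges still tell them apart.

A well studied enlargement of the gravitational sector is the massive gravity
of de Rham, Gabadadze and Tolley \cite{dRGT}. With the degenerate reference
metric of Vegh \cite{Vegh}, it has exact adS black holes \cite{Cai}. These
remain exact when the Maxwell field is replaced by Born-Infeld (BI)
electrodynamics \cite{BI,HEP}. They show the van der Waals transition of
charged adS black holes \cite{Chamblin,KM}, as well as reentrant transitions
and, in higher dimensions, triple points \cite{Zhang}.

Hendi and Momennia \cite{HM} added an $SU(2)$ Yang-Mills (YM) field to this
model. They obtained an exact black hole, verified its first law, found a van
der Waals transition, and computed the damped quasinormal modes of a test
scalar. As in the solution of Yasskin \cite{Yasskin}, their gauge field is a
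Wu-Yang monopole. Such a field is gauge equivalent to an abelian one, so the
self-interaction of the YM field plays no role in it.

Genuinely non-abelian black holes of Einstein-Yang-Mills (EYM) theory are
described by a nonconstant gauge function $w(r)$. In asymptotically flat
space they are unstable (see the review \cite{VG}), and this led Bizo\'{n} to
conjecture that a \emph{stable} black hole is determined by its global
charges \cite{Bizon}. For $\Lambda <0$, Winstanley \cite{W99} and Bjoraker
and Hosotani \cite{BH} found solutions in which $w$ has no zero. Their
stability has been proved for sufficiently large $|\Lambda |$, with
conditions such as $w^{2}>1/3$ \cite{W99,SarW,BaxW,SW}. Shepherd and
Winstanley \cite{SW} supported Bizo\'{n}'s conjecture for these black holes by
numerical work and by an analytic argument in the limit of large
$|\Lambda |$. Their first law was given by Fan and L\"{u} \cite{FL}.
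Kichakova, Kunz, Radu and Shnir \cite{KKRS} found numerically a non-abelian
branch of unit charge which bifurcates from the Wu-Yang solution (see also
\cite{RTY}). To our knowledge, uniqueness of the nodeless solutions,
stability of all of them, and global minimality of their mass have not been
proved at a general $\Lambda <0$, even in pure EYM theory.

Our aim is to prove these three properties in the full model of Ref.
\cite{HM}, which contains pure EYM theory. We treat all magnetic charges
$0\leq Q\leq 1$ and all horizon radii of the nonextremal unit-charge Wu-Yang
black hole, and then derive the consequences for the phase structure. Static
EYM black holes are known to be extrema of the mass \cite{SudW}; we show that
the nodeless ones are its global minima. The idea of using $w^{2}$ as the
variable in which an energy is convex comes from semilinear elliptic problems
on a fixed background \cite{BBL,BO}. The new point is that it survives the
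full gravitational backreaction, in the form of the identity (\ref{square}).
A mass bound of a similar type, for scalar hair with Robin boundary
conditions, has recently appeared in Ref. \cite{scalar}.

\section{Field equations and black hole solutions \label{FE}}

The model of Ref. \cite{HM} is defined by
\begin{equation}
\mathcal{I}=-\frac{1}{16\pi }\int d^{4}x\sqrt{-g}\left[ \mathcal{R}-2\Lambda
+4\beta ^{2}\left( 1-\sqrt{1+\frac{F_{\mu \nu }F^{\mu \nu }}{2\beta ^{2}}}
\right) -F_{\mu \nu }^{(a)}F^{(a)\mu \nu }+m^{2}\sum_{i}c_{i}\mathcal{U}_{i}
\right] ,
\end{equation}
with the reference metric $\mathrm{diag}[0,0,c^{2},c^{2}\sin ^{2}\theta ]$,
$c>0$. We assume $\Lambda <0$ and leave the other couplings arbitrary; the
Maxwell case $\beta =\infty $ is included. We take
\begin{eqnarray}
ds^{2} &=&-\sigma ^{2}Ndt^{2}+N^{-1}dr^{2}+r^{2}\left( d\theta ^{2}+\sin
^{2}\theta \,d\varphi ^{2}\right) ,  \label{metric} \\
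A^{(a)}\mathbf{t}_{a} &=&w\left( \mathbf{t}_{1}d\theta +\mathbf{t}_{2}\sin
\theta \,d\varphi \right) +\mathbf{t}_{3}\cos \theta \,d\varphi ,
\end{eqnarray}
where $[\mathbf{t}_{a},\mathbf{t}_{b}]=\epsilon _{abc}\mathbf{t}_{c}$, and we
write $\mu =rN$ and $H=\sigma N$. If $w^{\prime }\neq 0$, the components
$F_{r\theta }$ and $F_{r\varphi }$ do not commute, so the field is not abelian
in any gauge.

For this metric, $\mathcal{U}_{1}=2c/r$, $\mathcal{U}_{2}=2c^{2}/r^{2}$, and
the other $\mathcal{U}_{i}$ vanish. The BI equation fixes the proper electric
field to be $q(r^{4}+q^{2}/\beta ^{2})^{-1/2}$. Hence these two sectors and
$\Lambda $ enter only through the function
\begin{equation}
W(r)=k+\gamma r+pr^{2}-e(r),\qquad e(r)=\frac{2q^{2}}{r^{2}+\sqrt{
r^{4}+q^{2}/\beta ^{2}}},  \label{W}
\end{equation}
where $k=1+m^{2}c^{2}c_{2}$, $\gamma =m^{2}cc_{1}$ and $p=-\Lambda >0$. The
general time dependent spherical YM field in the temporal gauge has a complex
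$w$ and an extra component $b\,\mathbf{t}_{3}dr$. Its reduced Lagrangian is
that of EYM theory \cite{VG}, with $W$ in place of $1$,
\begin{equation}
\mathcal{L}=\frac{\sigma }{2}\left[ W-\mu ^{\prime }-\frac{(1-|w|^{2})^{2}}{
r^{2}}\right] +\frac{r^{2}\dot{b}^{2}}{2\sigma }+\frac{|\dot{w}|^{2}}{H}
-H|w^{\prime }-ibw|^{2}.  \label{L}
\end{equation}
For static fields with real $w$ and $b=0$, the field equations are
\begin{equation}
\mu ^{\prime }=W-\frac{(1-w^{2})^{2}}{r^{2}}-2Nw^{\prime 2},\qquad \sigma
^{\prime }=\frac{2w^{\prime 2}}{r}\sigma ,\qquad (Hw^{\prime })^{\prime }=-
\frac{\sigma w(1-w^{2})}{r^{2}}.  \label{eqs}
\end{equation}

By a \emph{black hole} we mean a smooth solution of Eqs. (\ref{eqs}) on
$[r_{+},\infty )$ with $\mu (r_{+})=0<\mu ^{\prime }(r_{+})$, with $\mu >0$
for $r>r_{+}$ and $\sigma (\infty )=1$, and with finite mass and magnetic
charge
\begin{equation}
M=\frac{1}{2}\lim_{r\rightarrow \infty }\left( \mathcal{W}-\mu \right)
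,\qquad Q=1-w(\infty )^{2},\qquad \mathcal{W}(r)=kr+\frac{\gamma r^{2}}{2}+
\frac{pr^{3}}{3}+\int_{r}^{\infty }e\,dr.  \label{MQ}
\end{equation}
Note that $\mathcal{W}^{\prime }=W$ and $Q\leq 1$. We identify $w$ with $-w$,
since the two are gauge equivalent.

The solution of Ref. \cite{HM} with magnetic parameter $\nu =1$ is $w=0$,
$\sigma =1$, $N=f$, where
\begin{equation}
\mu _{0}(r)\equiv rf(r)=2\left[ M_{0}(r)-M_{0}(r_{+})\right] ,\qquad
M_{0}(r)=\frac{1}{2}\left( \mathcal{W}(r)+\frac{1}{r}\right) .
\end{equation}
Its mass is $M_{0}(r_{+})$. We call $r_{+}$ \emph{admissible} if this solution
is a black hole, that is, if $f^{\prime }(r_{+})>0$ and $f>0$ for $r>r_{+}$.
For $c_{1}\geq 0$ the function $\mu _{0}^{\prime }=W-r^{-2}$ is increasing,
and admissibility just says that the Wu-Yang temperature is positive. In pure
EYM theory it reads $r_{+}^{2}-\Lambda r_{+}^{4}>1$. Unless stated otherwise,
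$r_{+}$ is admissible.

If $w(r_{+})^{2}>1$, the last of Eqs. (\ref{eqs}) shows that $|w|$ increases
for all $r$, so $Q<0$. If $w(r_{+})=0$, then $w\equiv 0$. Therefore every
black hole with $Q\geq 0$ has the form $w=\sqrt{\alpha }\,\psi $, with
$0\leq \alpha \leq 1$ and
\begin{equation}
(H\psi ^{\prime })^{\prime }=-\frac{\sigma (1-w^{2})}{r^{2}}\psi ,\qquad \psi
(r_{+})=1.  \label{psi}
\end{equation}
Each $\alpha \in [0,1]$ gives exactly one solution which is regular at the
horizon (see the appendix). For $\alpha =0$ this is the Wu-Yang black hole
together with its static linear perturbation, which we denote by $\psi _{0}$.
We call a solution \emph{positive} if $\psi >0$ for $r_{+}\leq r<\infty $.
For $\alpha >0$ this means that $w$ is nodeless.

As long as $\psi $ and $\mu $ are positive, we define
\begin{equation}
a=-\frac{\psi ^{\prime }}{\psi },\qquad \Pi =2aN,\qquad J=\mu -\Pi w^{2}=\mu
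+2Nww^{\prime }.
\end{equation}
Both $\Pi $ and $J$ vanish at $r_{+}$. Using $w^{\prime }=-aw$ and
$2Nw^{\prime 2}=a\Pi w^{2}$ in Eqs. (\ref{eqs}) and (\ref{psi}), one finds
\begin{equation}
\Pi =\frac{2a}{r}\left( J+\Pi w^{2}\right) ,\qquad \Pi ^{\prime }=\frac{
2(1-w^{2})}{r^{2}}+\frac{2a^{2}}{r}J,\qquad J^{\prime }=\mu _{0}^{\prime }+
\frac{w^{4}}{r^{2}}+\frac{2a^{2}w^{4}}{r}\Pi .  \label{PJ}
\end{equation}
By Eq. (\ref{psi}), $H\psi ^{\prime }$ starts from zero and does not
increase. Hence $\psi \leq 1$ and $\Pi \geq 0$, and the last of Eqs.
(\ref{PJ}) gives
\begin{equation}
\mu \geq J\geq \mu _{0}>0\qquad (r>r_{+}).  \label{trap}
\end{equation}
We also have $\mu -\mu _{0}\leq 1/r_{+}$, and $-1/r_{+}\leq N\psi ^{\prime
}\leq 0$ because $\sigma $ is nondecreasing. Thus $\psi $, $N\psi ^{\prime }$
and $\mu -\mu _{0}$ remain bounded while $\mu $ stays away from zero, and the
solution cannot become singular before $\psi $ vanishes. Only two cases are
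possible. Either $\psi $ reaches a simple zero at a finite radius, or the
solution is a positive black hole. In the second case it is analytic in $1/r$
at infinity, and $\psi (\infty )$ and $M$ depend analytically on the data
(see the appendix).

To decide whether the Wu-Yang solution is positive, we introduce
\begin{equation}
\lambda (r_{+})=\inf_{\chi (\infty )=0}\frac{\int_{r_{+}}^{\infty }f\chi
^{\prime 2}dr}{\int_{r_{+}}^{\infty }r^{-2}\chi ^{2}dr},  \label{lambda}
\end{equation}
where $\chi $ is locally Lipschitz on $[r_{+},\infty )$. A finite numerator
implies $\chi =o(r^{-1/2})$, by the Cauchy-Schwarz inequality. If
$\psi _{0}>0$, then
\begin{equation}
f\chi ^{\prime 2}-r^{-2}\chi ^{2}=f(\chi ^{\prime }+a\chi )^{2}-(fa\chi
^{2})^{\prime }
\end{equation}
with $fa=O(r)$, so $\lambda \geq 1$. If $\psi _{0}$ has a zero, we cut it off
there. The resulting function has quotient $1$, but it has a corner and cannot
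be a minimizer, so $\lambda <1$. Hence the Wu-Yang solution is positive if and
only if $\lambda \geq 1$.

We now compare a positive solution with an arbitrary \emph{configuration} with
the same $r_{+}$ and $q$. By this we mean a locally Lipschitz pair
$(\tilde{w},\tilde{\mu})$ on $[r_{+},\infty )$ with finite mass $\tilde{M}$,
such that $\tilde{\mu}(r_{+})=0$, $\tilde{\mu}\geq 0$ and
\begin{equation}
\tilde{\mu}^{\prime }+\frac{2\tilde{w}^{\prime 2}}{r}\tilde{\mu}=W-\frac{(1-
\tilde{w}^{2})^{2}}{r^{2}}-\varrho ,\qquad \varrho \geq 0.  \label{constraint}
\end{equation}
This is the Hamiltonian constraint of Eq. (\ref{L}) with $\tilde{w}=|w|$. The
term $\varrho $ collects the time derivatives, the phase gradient, and any
further neutral matter of nonnegative energy density. No other field equation
is imposed, and $\tilde{w}$ may have zeros or exceed $1$. Finite mass implies
$\int r^{2}\tilde{w}^{\prime 2}dr<\infty $. Consequently
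$\tilde{w}=\tilde{w}(\infty )+o(r^{-1/2})$, and both the charge $\tilde{Q}$
and $\tilde{\sigma}=\exp (-\int_{r}^{\infty }2\tilde{w}^{\prime 2}dr/r)$ are
well defined.

Consider the function
\begin{equation}
D=J+\Pi \tilde{w}^{2}-\tilde{\mu}=\mu -\tilde{\mu}+\Pi \left( \tilde{w}
^{2}-w^{2}\right) ,
\end{equation}
which vanishes at $r_{+}$. Equation (\ref{constraint}) gives
\begin{equation}
D^{\prime }+\frac{2\tilde{w}^{\prime 2}}{r}D=J^{\prime }-\mu _{0}^{\prime
}+\Pi ^{\prime }\tilde{w}^{2}+2\Pi \tilde{w}\tilde{w}^{\prime }+\frac{2\tilde{
w}^{\prime 2}}{r}\left( J+\Pi \tilde{w}^{2}\right) -\frac{2\tilde{w}^{2}-
\tilde{w}^{4}}{r^{2}}+\varrho .
\end{equation}
We insert $J^{\prime }$ and $\Pi ^{\prime }$ from Eqs. (\ref{PJ}), and use the
first of Eqs. (\ref{PJ}) in the term $2\Pi \tilde{w}\tilde{w}^{\prime }$. The
coefficients of $r^{-2}$, $J$ and $\Pi $ then become three perfect squares,
\begin{equation}
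\frac{(\tilde{\sigma}D)^{\prime }}{\tilde{\sigma}}=\frac{(\tilde{w}
^{2}-w^{2})^{2}}{r^{2}}+\frac{2J}{r}\left( \tilde{w}^{\prime }+a\tilde{w}
\right) ^{2}+\frac{2\Pi }{r}\left( \tilde{w}\tilde{w}^{\prime }-ww^{\prime
}\right) ^{2}+\varrho \equiv \mathcal{E}.  \label{square}
\end{equation}
Every term is nonnegative, because $\Pi \geq 0$ and $J\geq 0$. If
$\psi (\infty )>0$, then $\Phi _{YM}=\Pi (\infty )/2$ is finite, and
integration yields the exact formula
\begin{equation}
\tilde{M}=M+\Phi _{YM}\,(\tilde{Q}-Q)+\frac{1}{2}\int_{r_{+}}^{\infty }\tilde{
\sigma}\,\mathcal{E}\,dr.  \label{massformula}
\end{equation}
If $\psi (\infty )=0$, then $Q=1$, $w=O(1/r)$ and $\Pi =O(r)$. For
$\tilde{Q}=1$ we have $\Pi (\tilde{w}^{2}-w^{2})\rightarrow 0$, so Eq.
(\ref{massformula}) holds without the $\Phi _{YM}$ term. In both cases,
$\tilde{Q}=Q$ implies $\tilde{M}\geq M$. Equality forces $\mathcal{E}=0$ and
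$D=0$, that is, $\tilde{w}^{2}=w^{2}$, $\tilde{\mu}=\mu $ and $\varrho =0$.

Uniqueness follows at once. Two positive solutions with the same $r_{+}$ and
$Q$ can be compared in either order. Their masses are therefore equal, and so
they coincide.

For existence, consider the set of $\alpha \in [0,1]$ for which $\psi >0$ on
$[r_{+},\infty ]$, the point at infinity included. It is relatively open, and
it contains $\alpha =1$, where $w\equiv 1$ and $Q=0$. Let $\alpha _{\ast }$ be
the infimum of the component which contains $1$. The solution at
$\alpha _{\ast }$ is still positive, since a simple zero at a finite radius
would persist for nearby $\alpha $. If $\alpha _{\ast }>0$, openness forces
$\psi (\infty )=0$, and if $\alpha _{\ast }=0$, then $w=0$. In either case the
continuous function $Q=1-\alpha \psi (\infty )^{2}$ equals $1$ at
$\alpha _{\ast }$. Hence it takes every value in $[0,1]$, and we have proved
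the following statement.

\medskip \noindent \textbf{Result 1.} \emph{For every admissible $r_{+}$ and
every $Q\in [0,1]$ there is exactly one positive black hole. Let $M(r_{+},Q)$
be its mass. Every configuration with the same $r_{+}$, $q$ and $Q$ satisfies}
\begin{equation}
\tilde{M}\geq M(r_{+},Q),  \label{penrose}
\end{equation}
\emph{with equality only for this black hole. For $Q=0$ its YM field strength
vanishes. For $Q=1$ and $\lambda \geq 1$ it is the Wu-Yang solution. In all
other cases it is genuinely non-abelian, with $0<w<1$ and $w^{\prime }<0$.}

\section{Thermodynamics}

\subsection{Conserved and thermodynamic quantities \label{law}}

The entropy and temperature of these black holes are
\begin{equation}
S=\pi r_{+}^{2},\qquad T=\frac{\sigma (r_{+})}{4\pi r_{+}}\left[ W(r_{+})-
\frac{(1-\alpha )^{2}}{r_{+}^{2}}\right] >0.
\end{equation}
In the appendix we show that the positive solutions with $\alpha >0$ depend
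analytically on $r_{+}$, $w(\infty )$ and the parameters in $W$, so we may
differentiate along the family. When Eqs. (\ref{eqs}) are linearized at fixed
$r$, the terms containing $\delta w^{\prime }$ cancel in the combination
\begin{equation}
\left[ \sigma \left( \delta \mu +4Nw^{\prime }\delta w\right) \right]
^{\prime }=\sigma \,\delta W.  \label{lin}
\end{equation}
At the horizon, $\delta \mu =-\mu ^{\prime }\delta r_{+}$. At infinity,
$\delta \mu =\delta \mathcal{W}-2\delta M+O(1/r)$ and $\sigma =1+O(r^{-4})$,
while $4Nw^{\prime }\delta w\rightarrow 2\Phi _{YM}\delta Q$. Integrating Eq.
(\ref{lin}), with the pressure $P=p/8\pi $, we obtain the first law
\begin{equation}
dM=TdS+\Phi _{E}dq+\Phi _{YM}dQ+VdP+\mathcal{B}d\beta +\mathcal{C}d\gamma ,
\label{first}
\end{equation}
where all the following integrals run over $(r_{+},\infty )$:
\begin{eqnarray}
\Phi _{E} &=&\frac{1}{2}\int \sigma \,\partial _{q}e\,dr,\qquad V=\frac{4\pi
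r_{+}^{3}}{3}+4\pi \int (1-\sigma )r^{2}dr,  \notag \\
\mathcal{B} &=&\frac{1}{2}\int \sigma \,\partial _{\beta }e\,dr,\qquad
\mathcal{C}=\frac{r_{+}^{2}}{4}+\frac{1}{2}\int (1-\sigma )r\,dr.
\end{eqnarray}
On the branch $Q=1$ the term $\Phi _{YM}dQ$ is omitted. Equation (\ref{first})
extends the first law of Ref. \cite{FL}, and for $w=0$ it reduces to that of
Ref. \cite{HM} at fixed $\nu $.

Equation (\ref{massformula}) also gives global information. It says that
$M(r_{+},Q)$, as a function of $Q$, lies strictly above its tangent lines,
whose slopes $\Phi _{YM}$ are nonnegative. So the mass is strictly convex and
increasing in $Q$. Together with Eq. (\ref{trap}), this gives
\begin{equation}
M_{0}(r_{+})-\frac{1}{2r_{+}}=M(r_{+},0)\leq M(r_{+},Q)\leq M_{0}(r_{+}).
\label{sandwich}
\end{equation}
The last inequality is strict unless $Q=1$ and $\lambda \geq 1$.

The mass is also strictly increasing in $r_{+}$, even when the admissible radii
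form several intervals. Indeed, let $r_{1}<r_{2}$ be admissible. Extend the
function $w$ of the black hole with radius $r_{2}$ as a constant down to
$r_{1}$, and solve Eq. (\ref{constraint}) from $r_{1}$ with $\varrho =0$. On
$(r_{1},r_{2}]$ we have $\tilde{\mu}\geq 2[M_{0}(r)-M_{0}(r_{1})]>0$. Beyond
$r_{2}$, the quantity $\sigma (\tilde{\mu}-\mu )$ is a positive constant.
Hence
\begin{equation}
M(r_{1},Q)\leq \tilde{M}<M(r_{2},Q).  \label{mono}
\end{equation}

\subsection{Onset of the hair \label{onset}}

We now set $Q=1$ and examine how the minimizer leaves the Wu-Yang family. Let
$B(\alpha ,r_{+})=\psi (\infty )$. If $\psi _{0}$ is positive and
$B(0,r_{+})>0$, the same holds at nearby radii, and there $M=M_{0}$. It remains
to consider a threshold radius $r_{\ast }$, at which $\psi _{0}$ is positive
and $B(0,r_{\ast })=0$.

Equations (\ref{PJ}) give $J=\mu _{0}+O(\alpha ^{2})$, and therefore
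$N=f-2\alpha f\psi _{0}\psi _{0}^{\prime }/r+O(\alpha ^{2})$. Writing
$\psi =\psi _{0}+\alpha \psi _{1}+O(\alpha ^{2})$ in Eq. (\ref{psi}), we find
\begin{equation}
(f\psi _{1}^{\prime })^{\prime }+\frac{\psi _{1}}{r^{2}}=\frac{\psi _{0}^{3}}{
r^{2}}-\frac{2f\psi _{0}^{\prime 3}}{r}+\left( \frac{2f\psi _{0}\psi
_{0}^{\prime 2}}{r}\right) ^{\prime }.
\end{equation}
Multiplying by $\psi _{0}$ and integrating by parts leads to
\begin{equation}
\left\vert f\psi _{0}^{\prime }\right\vert _{r=\infty }\,\partial _{\alpha
}B(0,r_{\ast })=I,\qquad I=\int_{r_{\ast }}^{\infty }\left( \frac{\psi
_{0}^{4}}{r^{2}}+\frac{4f\psi _{0}|\psi _{0}^{\prime }|^{3}}{r}\right) dr>0.
\end{equation}
Thus, near $(0,r_{\ast })$, the zeros of $B$ form an analytic curve
$\alpha =\alpha (r_{+})$. Where $\alpha (r_{+})\leq 0$, we have
$B(0,r_{+})\geq 0$ and the minimizer is the Wu-Yang solution. Where
$\alpha (r_{+})>0$, this curve gives the non-abelian minimizer. On it,
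$\Pi w^{2}\rightarrow 0$ at infinity, so the last of Eqs. (\ref{PJ}) yields
\begin{equation}
M=M_{0}-\frac{1}{2}\int_{r_{+}}^{\infty }\left( \frac{w^{4}}{r^{2}}+\frac{
2a^{2}w^{4}\Pi }{r}\right) dr=M_{0}-\frac{\alpha ^{2}}{2}\left[
I+O(r_{+}-r_{\ast })\right] .
\end{equation}
We conclude that $M(r_{+},1)$ is continuously differentiable at every
admissible radius, with $\partial M/\partial S=T$, and that the hair always
grows continuously from zero. If $\kappa =d\alpha /dS\neq 0$ at the threshold,
the transition is of second order. In that case
$w(r_{+})\propto |S-S_{\ast }|^{1/2}$, and $\partial T/\partial S$ is smaller
by $I\kappa ^{2}$ on the non-abelian side.

\subsection{$P-V$ criticality in the extended phase space \label{PV}}

The van der Waals transition of Ref. \cite{HM} compares Wu-Yang black holes
with each other. To see whether they are the minimizers, we estimate
$\lambda $. Their temperature is
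\begin{equation}
4\pi T=\frac{k}{r_{+}}+\gamma +pr_{+}-\frac{r_{+}^{-2}+e(r_{+})}{r_{+}},
\end{equation}
and the last term, sign included, increases strictly with $r_{+}$. Therefore
$(\partial T/\partial r_{+})_{P}\leq 0$ requires $pr_{+}^{2}<k$. This
inequality then holds at every critical point and on every branch of negative
heat capacity. It also holds at all smaller radii, and so on the whole small
black hole phase. The trial function $\chi =1/r$ in Eq. (\ref{lambda}) gives
\begin{equation}
\lambda \leq 3r_{+}^{3}\int_{r_{+}}^{\infty }\frac{\mu _{0}}{r^{5}}dr=\frac{
3r_{+}^{3}}{4}\int_{r_{+}}^{\infty }\frac{\mu _{0}^{\prime }}{r^{4}}dr<\frac{k
}{4}+\frac{3\gamma r_{+}}{8}+\frac{3pr_{+}^{2}}{4}.  \label{upper}
\end{equation}
So all these black holes have $\lambda <k+3\gamma r_{+}/8$.

For a lower bound, let $\gamma \geq 0$. Then $\mu _{0}^{\prime }-pr^{2}$ is
increasing and $\mu _{0}^{\prime }(r_{+})>0$. Hence
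$\mu _{0}^{\prime }\geq p(r^{2}-r_{+}^{2})$, and
\begin{equation}
f\geq \frac{p(r-r_{+})^{2}(r+2r_{+})}{3r}\geq \frac{p(r^{2}-r_{+}^{2})^{2}}{
4r^{2}}.
\end{equation}
With $z=r_{+}/r$, the quotient in Eq. (\ref{lambda}) is
$\int_{0}^{1}z^{2}f\chi _{z}^{2}dz/\int_{0}^{1}\chi ^{2}dz$, and
$z^{2}f\geq pr_{+}^{2}(1-z^{2})^{2}/4$. An integration by parts shows that
\begin{equation}
\int_{0}^{1}\left[ (1-z^{2})^{2}\chi _{z}^{2}-\chi ^{2}\right] dz=\int_{0}^{1}
\left[ (1-z^{2})\chi _{z}-\frac{\chi }{z}\right] ^{2}dz\geq 0,
\end{equation}
and consequently $\lambda \geq pr_{+}^{2}/4=2PS$.

\medskip \noindent \textbf{Result 2.} \emph{If $\gamma \leq 0$ and $k\leq 1$,
and in particular if $m=0$, then all small and all critical Wu-Yang black
holes have $\lambda <1$. Each of them is heavier than the positive non-abelian
black hole with the same entropy and charges. If $\gamma \geq 0$, every
Wu-Yang black hole with $2PS\geq 1$ is the minimizer.} \medskip

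For example, the first row of table IV of Ref. \cite{HM} has $k=19$,
$r_{+c}=0.6374$ and $P_{c}=0.6900$, so $2P_{c}S_{c}>1.7$. For $c_{1}\geq 0$,
the graviton mass thus protects this critical point, which is impossible at
$m=0$.

The first order transition can also survive when the small Wu-Yang black holes
are not minimizers. We fix $\beta $, $\gamma =0$, $0<k\leq 1$ and $Q=1$, and we
put
\begin{equation}
r_{+}=qx,\qquad T=\frac{\tau }{q},\qquad p=\frac{\hat{p}}{q^{2}},\qquad 0<\hat{
p}<\frac{k^{2}}{12}.
\end{equation}
Let us minimize $\tilde{M}-TS$ over all configurations of all horizon radii,
at a given $T$, for $q\rightarrow \infty $. Equation (\ref{constraint}) implies
$\tilde{M}\geq \mathcal{W}(r_{+})/2$. It also implies $W(r_{+})\geq 0$, which
keeps $x$ away from zero. Hence $(\tilde{M}-TS)/q\geq g(x)-o(1)$ uniformly,
where
\begin{equation}
g(x)=\frac{1}{2}\left( kx+\frac{\hat{p}x^{3}}{3}+\frac{1}{x}\right) -\pi \tau
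x^{2}.
\end{equation}
This is the off-shell free energy of a Reissner-Nordstr\"{o}m-adS black hole
below its critical pressure. At a certain $\tau _{0}>0$ it has exactly two
global minima $x_{1}<x_{2}$, separated by a region of negative heat capacity.
The first dominates for $\tau <\tau _{0}$ and the second for $\tau >\tau _{0}$
\cite{Chamblin,KM}. In particular, $\hat{p}x_{1}^{2}<k$.

Choose small disjoint closed intervals $X_{1}$ and $X_{2}$ around these
points, with $\hat{p}x^{2}<k$ on $X_{1}$. For large $q$ they consist of
admissible radii, and Eq. (\ref{sandwich}) shows that
$[M(r_{+},1)-TS]/q\rightarrow g$ uniformly on them. Let $\tau $ range over a
short closed interval around $\tau _{0}$, and let $q$ be large. The global
minimum is then attained by a black hole of Result 1 in the interior of
$X_{1}\cup X_{2}$, and its Hawking temperature is $T$ by the first law. The
minimum lies in $X_{1}$ at the lower end of the temperature interval and in
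$X_{2}$ at the upper end. The minimal values on $X_{1}$ and $X_{2}$ are
continuous in $\tau $, so they agree at an intermediate temperature, where the
entropy jumps. By Eq. (\ref{upper}), $\lambda <1$ on $X_{1}$. \emph{Thus, for
all sufficiently large $q$, there is a first order small/large transition
whose small phase is genuinely non-abelian.}

\section{Dynamical stability}

\subsection{Radial perturbations \label{radial}}

We consider all spherically symmetric perturbations of the coupled system,
with $q$ and $w(\infty )$ fixed. We replace $w$ by $w+\xi +i\chi $ and allow a
small $b$. As in EYM theory \cite{VG,W99}, the equations split into a
gravitational sector $\xi $ and a sphaleronic sector $(\chi ,b)$.

In the first sector, the constraints give $\delta \mu =-4Nw^{\prime }\xi $, up
to a static change of the horizon radius, and
$(\delta \sigma /\sigma )^{\prime }=4w^{\prime }\xi ^{\prime }/r$. The YM
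equation becomes
\begin{equation}
\frac{\ddot{\xi}}{H}=(H\xi ^{\prime })^{\prime }-\mathcal{V}\xi ,\qquad
\mathcal{V}=\frac{\sigma (3w^{2}-1)}{r^{2}}+\left( \frac{4Hw^{\prime 2}}{r}
\right) ^{\prime }.  \label{even}
\end{equation}
The second sector does not perturb the metric, and its energy is read from Eq.
(\ref{L}). The two potential energies are
\begin{eqnarray}
E_{1} &=&\int \left( H\xi ^{\prime 2}+\mathcal{V}\xi ^{2}\right) dr, \\
E_{2} &=&\int \left[ H(\chi ^{\prime }-bw)^{2}+2Hw^{\prime }b\chi -\frac{
\sigma (1-w^{2})}{r^{2}}\chi ^{2}\right] dr,
\end{eqnarray}
and the kinetic terms define the squared norms $\int \xi ^{2}dr/H$ and
$\int (\chi ^{2}/H+r^{2}b^{2}/2\sigma )dr$. For any black hole, $w$ and
$Hw^{\prime }$ are bounded, so both forms are bounded below in these norms. We
define them on smooth perturbations of compact support and take the Friedrichs
extensions, which impose the Dirichlet condition at the adS boundary. By the
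spectral theorem, exponentially growing solutions of finite energy exist if and
only if one of the forms takes a negative value. Such solutions can be chosen
to obey the Gauss constraint. Indeed, that constraint asks for orthogonality to
the gauge modes $(\chi ,b)=(w\vartheta ,\vartheta ^{\prime })$, and these lie
in the kernel. We call the black hole \emph{radially stable} if $E_{1}\geq 0$
and $E_{2}\geq 0$.

For a positive solution, Eq. (\ref{psi}) reads
$(Ha)^{\prime }=Ha^{2}+\sigma (1-w^{2})/r^{2}$. With $\mu =J+\Pi w^{2}$, this
gives the pointwise identity
\begin{equation}
H\xi ^{\prime 2}+\mathcal{V}\xi ^{2}=\sigma \left[ \frac{2w^{2}\xi ^{2}}{r^{2}
}+\frac{J}{r}(\xi ^{\prime }+a\xi )^{2}+\frac{\Pi w^{2}}{r}(\xi ^{\prime
}-a\xi )^{2}\right] +\left[ \left( \frac{4Hw^{\prime 2}}{r}-Ha\right) \xi ^{2}
\right] ^{\prime },  \label{E1}
\end{equation}
which is the quadratic part of Eq. (\ref{square}). Hence $E_{1}\geq 0$, with no
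condition on the size of $|\Lambda |$ or of $w$. The same relation gives
\begin{equation}
E_{2}=\int H\left( \chi ^{\prime }+a\chi -bw\right) ^{2}dr\geq 0,
\end{equation}
in agreement with the known stability of nodeless solutions in the sphaleronic
sector \cite{W99}.

Conversely, suppose that $w\not\equiv 0$ vanishes at some $r_{0}>r_{+}$, so that
$w^{\prime }(r_{0})\neq 0$. The link between nodes and sphaleronic
instabilities is familiar from the asymptotically flat case \cite{VBLS}, and a
short argument suffices here. Fix $\chi $ with $\chi (r_{0})=1$. Take
$b=-Kw^{\prime }(r_{0})\delta _{\epsilon }(r-r_{0})$, where
$\delta _{\epsilon }$ is a smooth bump of width $\epsilon $ and unit integral.
The terms of $E_{2}$ which contain $bw$ are $O(\epsilon )$, and therefore
\begin{equation}
\lim_{\epsilon \rightarrow 0}E_{2}[\chi ,b]=E_{2}[\chi
,0]-2KH(r_{0})w^{\prime }(r_{0})^{2}.
\end{equation}
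This is negative for large $K$. Admissibility of $r_{+}$ was not used in this
step.

Finally, for $w\equiv 0$ we have
$E_{1}=\int (f\xi ^{\prime 2}-\xi ^{2}/r^{2})dr$, which takes negative values
if $\lambda <1$. The trial function can be cut off near the horizon at an
arbitrarily small cost, since $\int dr/f$ diverges there. Thus a black hole
with admissible $r_{+}$ and $Q\geq 0$ is radially stable if and only if it is
positive.

\subsection{Characterization by global charges}

Together with Eq. (\ref{mono}), this shows that $M$, $q$ and $Q$ distinguish
the stable black holes with admissible radii. Above an explicit mass, the
condition on the radius can be removed. Let $R$ be the supremum of the radii
which are not admissible. It is finite and positive, because
$\mu _{0}^{\prime }$ is positive for large $r$ and negative for small $r$. For
$c_{1}\geq 0$ it is the extremal Wu-Yang radius. We set
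\begin{equation}
M_{1}=M_{0}(2R)+\frac{\bar{\mu}(2R)}{\sqrt{6}\,R},\qquad \bar{\mu}
(r)=\int_{0}^{r}\max (W,0)\,dr.  \label{M1}
\end{equation}

Consider a radially stable black hole with $Q\geq 0$ and $r_{+}\leq R$. Its
function $w$ is nodeless or identically zero, so $w^{2}\leq 1$ and
$ww^{\prime }\leq 0$. Equations (\ref{eqs}) give $\mu \leq \bar{\mu}$ and
$(\mu ^{2})^{\prime }\leq (\bar{\mu}^{2})^{\prime }-4r(Nw^{\prime })^{2}$.
Therefore
\begin{equation}
\int_{R}^{2R}4r(Nw^{\prime })^{2}dr\leq \bar{\mu}(2R)^{2},
\end{equation}
and $|Nw^{\prime }|\leq \bar{\mu}(2R)/(\sqrt{6}R)$ at some $r_{1}\in [R,2R]$.
At this point $J\geq -2|Nw^{\prime }|$. Beyond it, we still have $\mu \geq J$
and $J^{\prime }\geq 2M_{0}^{\prime }$. Letting $r\rightarrow \infty $, we find
$M\leq M_{0}(r_{1})+|Nw^{\prime }|(r_{1})\leq M_{1}$.

So a stable black hole with $M>M_{1}$ has $r_{+}>R$. On $(R,\infty )$ the
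function $M(r_{+},Q)$ is continuous and strictly increasing. By Eq.
(\ref{sandwich}), it is unbounded and does not exceed $M_{1}$ at $r_{+}=2R$. We
have therefore established Bizo\'{n}'s conjecture in the following form.

\medskip \noindent \textbf{Result 3.} \emph{Fix the couplings, $\Lambda <0$,
$q$ and $Q\in [0,1]$. For each admissible $r_{+}$, the minimizer of Result 1 is
the only radially stable black hole. In particular, the Wu-Yang solution is
radially stable if and only if $\lambda \geq 1$. For each $M>M_{1}$ there is
exactly one radially stable black hole of mass $M$, among black holes of all
horizon radii.}

\subsection{Higher magnetic parameter}

The instability of the small black holes extends to all the integers $\nu $ of
Ref. \cite{HM}. We may take $\nu \geq 1$, and $f$ now contains
$\nu ^{2}/r^{2}$ in place of $1/r^{2}$. We perturb the monopole by the angular
mode which is known to destabilize it in flat space \cite{BN},
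\begin{equation}
A^{(a)}\mathbf{t}_{a}=\nu \,\mathbf{t}_{3}\cos \theta \,d\varphi +\chi (r)\sin
^{\nu -1}\theta \left( \mathbf{t}_{1}d\theta +\mathbf{t}_{2}\sin \theta
\,d\varphi \right) .
\end{equation}
In a regular gauge the perturbation behaves as $\zeta ^{\nu -1}d\zeta $, where
$\zeta $ is a complex coordinate at a pole, so it is smooth. One finds
$F_{\theta \varphi }=(\chi ^{2}\sin ^{2\nu -2}\theta -\nu )\sin \theta \,
\mathbf{t}_{3}$. The quadratic part of the YM energy is then a positive
multiple of $\int (f\chi ^{\prime 2}-\nu \chi ^{2}/r^{2})dr$.

Perturbations along $\mathbf{t}_{1}$ and $\mathbf{t}_{2}$ decouple from the
metric and the BI field at linear order. The spectral argument of Sec.
\ref{radial} therefore gives an instability whenever $\lambda <\nu $. The bound
(\ref{upper}) and the condition $pr_{+}^{2}<k$ are unchanged. Hence \emph{all
small and all critical black holes of Ref. \cite{HM} are linearly unstable if
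$\gamma \leq 0$ and $k\leq |\nu |$.} A neutral test scalar, such as the one
used in Ref. \cite{HM}, does not detect this instability.

\section{Conclusions}

We have determined the radially stable, purely magnetic, spherical adS black
holes of $SU(2)$ EYM massive gravity with BI electrodynamics, for
$0\leq Q\leq 1$ and for all horizon radii of the nonextremal Wu-Yang solution.
In this range, three properties are equivalent: positivity of the gauge
function, radial stability, and global minimality of the mass. Exactly one
black hole has them. No parameter was assumed to be small or large, and the
results hold in particular in pure EYM theory for every $\Lambda <0$. Above the
mass (\ref{M1}), the stable black hole is fixed by its global charges alone.

In addition, we have derived the first law for this family and shown that the
mass is strictly convex in the magnetic charge. The solution of Hendi and
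Momennia with $\nu =1$ belongs to the family exactly when $\lambda \geq 1$, and
otherwise it is replaced by a lighter non-abelian black hole. In Einstein
gravity this happens to its whole small black hole phase and to its critical
point. The graviton mass can protect the critical point, and for a large
electric charge the first order transition persists with a non-abelian small
phase.

Several questions remain open. We have not treated $Q<0$, where $\Pi $ is
negative, or non-admissible radii with $M\leq M_{1}$, where the positivity of
$J$ is not guaranteed. Our stability proof concerns spherical perturbations
only. For $|\nu |\geq 2$ we have shown an instability but have not identified
its end state.

\appendix

\section{Regularity and dependence on the parameters}

With $y=N\psi ^{\prime }$ and $w^{2}=\alpha \psi ^{2}$, Eqs. (\ref{eqs}) and
(\ref{psi}) become
\begin{equation}
\psi ^{\prime }=\frac{ry}{\mu },\qquad y^{\prime }=-\frac{(1-w^{2})\psi }{r^{2}
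}-\frac{2\alpha y\psi ^{\prime 2}}{r},\qquad \mu ^{\prime }=W-\frac{
(1-w^{2})^{2}}{r^{2}}-2\alpha y\psi ^{\prime }.  \label{sys}
\end{equation}
The analysis at the horizon is the standard one \cite{BFM}. Put
$y=(r-r_{+})v$ and $\mu =(r-r_{+})n$, so that
$\psi =1+\int_{r_{+}}^{r}(rv/n)dr$. Then $v$ and $n$ equal the averages over
$[r_{+},r]$ of the last two right-hand sides in Eqs. (\ref{sys}). Their
horizon values are $-(1-\alpha )/r_{+}^{2}$ and
$W(r_{+})-(1-\alpha )^{2}/r_{+}^{2}\geq \mu _{0}^{\prime }(r_{+})>0$. Near these
values, the averages depend on $(v,n)$ with a Lipschitz constant of order
$r-r_{+}$. So they define a contraction on a short interval, both for
continuous functions and for functions holomorphic in $r-r_{+}$ and the
parameters. This gives existence, uniqueness and analytic dependence. If
$w(r_{+})=0$, the integrated YM equation gives
$|w^{\prime }(r)|\leq C\max_{[r_{+},r]}|w|$ near $r_{+}$, and hence
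$w\equiv 0$.

At infinity we use $u=1/r$ and $\Delta =\mu -\mu _{0}$, for which
\begin{equation}
\psi _{u}=-\frac{y}{u^{3}\mu _{0}+u^{3}\Delta },\qquad y_{u}=(1-w^{2})\psi
+2\alpha u^{3}y\psi _{u}^{2},\qquad \Delta _{u}=w^{4}-2w^{2}-2\alpha y\psi
_{u}.
\end{equation}
The function $u^{3}\mu _{0}$ is analytic at $u=0$, where it equals $p/3$. So
$u=0$ is a regular point for bounded solutions. A positive solution, and every
solution with nearby data, therefore extends analytically to $u=0$. Moreover,
$w^{\prime }=O(r^{-2})$, $\sigma =1+O(r^{-4})$ and
$M=M_{0}(r_{+})-\Delta |_{u=0}/2$. Any zero of $\psi $, including one at
$u=0$, is simple, since $\psi =y=0$ at a regular point would imply
$\psi \equiv 0$.

It remains to show that $w(\infty )$ can replace $\alpha $ as a parameter near
a positive solution with $\alpha >0$. Let $\xi =\partial _{\alpha }w$ at fixed
$r_{+}$ and $W$. Equation (\ref{lin}) gives
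$\partial _{\alpha }\mu =-4Nw^{\prime }\xi $, so $\xi $ is a static solution of
Eq. (\ref{even}). Suppose that $\xi (\infty )=0$. Then $\xi =O(1/r)$,
$H\xi ^{\prime }=O(1)$ and $Ha=O(r)$. Multiplying Eq. (\ref{even}) by $\xi $
and integrating gives $E_{1}=0$, and the boundary terms in Eq. (\ref{E1})
vanish. Hence $w\xi \equiv 0$, which contradicts
$w(r_{+})\xi (r_{+})=1/2$. Thus $\partial _{\alpha }w(\infty )\neq 0$, and the
implicit function theorem gives the analytic dependence used in Sec.
\ref{law}.

\end{document}
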